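\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defin}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{str}[thm]{Strategy}

\newcommand{\exc}{\operatorname{exc}}

\begin{document}

\title[Strong games for spanning graphs with large fair bias]{Strong Games for Spanning Graphs with Large Fair Bias on the Edges of the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a graph on $n$ vertices, none of them isolated. Two players, Red and Blue, take turns to claim $a$ free edges of $K_n$ each, with Red starting, and whoever first owns a copy of $H$ wins. Strategy stealing shows that Red does not lose. That she wins was known only for special graphs, such as perfect matchings, Hamilton cycles and path factors.

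We prove that Red wins for every $H$ of maximum degree at most $\Delta$, provided that $n$ is large and $50\Delta^3\le a\le n^{1/4}$. In the same range, the Maker-Breaker version of the game lasts $(1+o(1))e(H)/a$ rounds. This gives the asymptotic duration of every factor game with a large fair bias, and answers a question of Clemens and Mikala\v{c}ki.
\end{abstract}

\maketitle

\section{Introduction}

In a \textit{positional game}, two players take turns to occupy elements of a finite \textit{board}, and the outcome is decided by a fixed family of \textit{winning sets}. The subject goes back to Hales and Jewett \cite{HJ} and to Erd\H{o}s and Selfridge \cite{ES}, and the books \cite{Beck,HKSSbook} give a thorough account of it. In this note the board is $E(K_n)$, and the winning sets are the copies of an $n$-vertex graph $H$ without isolated vertices. The games are \textit{fair} with \textit{bias} $a$: in every round the first player claims $a$ free edges, and then the second player does the same.

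In the \textit{Maker-Breaker game}, the first player, Maker, tries to claim a copy of $H$, while the second player, Breaker, only tries to stop her. If $H$ has bounded degree, $a=1$ and $n$ is large, then Maker wins, as follows from the work of Allen, B\"ottcher, Kohayakawa, Naves and Person \cite{ABKNP}. We write $\tau_{MB}(H,a)$ for the least number of rounds within which she can force a win, so that trivially $\tau_{MB}(H,a)\ge e(H)/a$. For $a=1$, the trivial bound is tight up to an additive constant for perfect matchings and Hamilton cycles \cite{HKSS,HS} and for trees of bounded degree \cite{CFGHL}. It is not always tight: Szab\'o observed that a triangle factor costs Maker at least $\frac76n$ moves (see \cite{FHK}).

In the \textit{strong game}, both players, now called Red and Blue, try to claim a copy of $H$. Red starts, the player who succeeds first wins, and the game is drawn if neither succeeds. By strategy stealing, Red can secure at least a draw. Ramsey-type arguments usually cannot turn this into a win when $H$ is spanning. For instance, if $H$ has minimum degree at least two, then a colouring with all edges at one vertex red, and all remaining edges at another vertex blue, contains no monochromatic copy of $H$. Ferber and Hefetz \cite{FH1,FH2} showed how very fast strategies of Maker can be adapted to strong games, and in this way proved that for $a=1$ Red wins the perfect matching, Hamilton cycle and $k$-connectivity games.

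Clemens and Mikala\v{c}ki \cite{CM} took up both kinds of games for larger $a$. They treated perfect matchings, Hamilton cycles, path factors and star factors, and their results include the following.

\begin{thm}[\cite{CM}]\label{known}
Fix $a\ge 3$ and $k\ge3$, and let $H$ be a perfect matching, a Hamilton cycle or a $P_k$-factor on $n$ vertices. Then $\tau_{MB}(H,a)=(1+o(1))e(H)/a$, and for large $n$ Red wins the strong game with bias $a$.
\end{thm}

They raised the problem of describing $\tau_{MB}(H,a)$ when $H$ is an $F$-factor and $F$ is not a forest. They also noted that all their games satisfy
\begin{equation}\label{scaling}
\tau_{MB}(H,a)=(1+o(1))\,\tau_{MB}(H,1)/a,
\end{equation}
and asked whether this fails for some family of spanning subgraphs of $K_n$.

We show that once $a$ is large in terms of the maximum degree, both conclusions of Theorem \ref{known} hold for every graph.

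\begin{thm}\label{strong}
There is an absolute constant $n_0$ with the following property. Let $H$ be a graph on $n\ge n_0$ vertices, with no isolated vertices and with maximum degree at most $\Delta$, and let $50\Delta^3\le a\le n^{1/4}$. Then Red wins the strong game for $H$ on $K_n$ with bias $a$.
\end{thm}

\begin{thm}\label{weak}
Under the assumptions of Theorem \ref{strong},
$$\frac{e(H)}{a}\le\tau_{MB}(H,a)\le\frac{e(H)+n^{0.7}}{a}.$$
\end{thm}

These theorems cover, among others, all $F$-factors, all spanning trees of bounded degree and all fixed powers of Hamilton cycles. To our knowledge, no strong game was previously known to be won by Red for all spanning graphs of a given maximum degree. We do not settle the case of small bias, and in particular our theorems say nothing about $a=1$. In Theorem \ref{weak}, some lower bound on $a$ is necessary, by the following extension of Szab\'o's observation.

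\begin{prop}\label{cliques}
Let $H$ be a $K_{\Delta+1}$-factor on $n$ vertices and let $1\le a<\Delta$. Then
$$\tau_{MB}(H,a)\ge\Big(1+\frac{1}{\Delta(\Delta+1)}\Big)\frac{e(H)}{a}.$$
\end{prop}

Theorem \ref{weak} and the case $a=1$ of Proposition \ref{cliques} show that \eqref{scaling} fails for $K_{\Delta+1}$-factors whenever $\Delta\ge2$ and $a\ge50\Delta^3$ are fixed. This answers the question of Clemens and Mikala\v{c}ki.

As in \cite{FH1}, Red wins by being so fast that Blue cannot afford to interfere. She inserts each vertex of $H$, together with its edges to the earlier vertices, within a single turn, and she does so in an order that fills her turns exactly. We show that Blue can obstruct this only by taking more than $\Delta$ edges at some vertices, and that these edges always cost him at least as many rounds as the repairs cost her. Our treatment of vertices of very large degree is modelled on that of the dangerous vertices in \cite{FHK}. The repairs use the standard switching argument from graph packing, as in Sauer and Spencer \cite{SS}.

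In Section \ref{section2} we introduce a measure of the moves wasted by Blue and construct the order in which Red embeds $H$. In Section \ref{section3} we describe her strategy and deduce Theorems \ref{strong} and \ref{weak}. Proposition \ref{cliques} is proved in Section \ref{section4}.

\section{The excess of Blue's graph and a schedule for Red}\label{section2}

In this section and the next, $H$, $\Delta$ and $a$ are as in Theorem \ref{strong}, and $n$ is large. Note that $\Delta\le n^{1/12}$. Put
$$e=e(H),\qquad R=\lceil e/a\rceil,\qquad s=Ra-e,\qquad m=20\Delta^2 .$$
Thus $n/2\le e\le\Delta n/2$ and $0\le s\le a-1$. Nobody can win before round $R$, and a player who wins in that round has only $s$ moves to spare.

\begin{defin}
The \textit{excess} of a vertex $v$ in a graph $B$ is $\exc(v)=\max\{0,d_B(v)-\Delta\}$. The \textit{excess} of $B$ is the sum of the excesses of its vertices.
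\end{defin}

\begin{obs}\label{excess}
If a graph has excess $X$ and contains a copy of $H$, then it has at least $e+X/2$ edges.
\end{obs}

\begin{proof}
At each vertex $v$, at least $\exc(v)$ edges lie outside the copy. Summing over $v$ counts every such edge at most twice.
\end{proof}

Since $s$ may be zero, Red cannot afford to leave a single move unused. The next lemma lets us divide her work into portions of exactly the right size. A set of vertices \textit{meets} an edge if it contains at least one of its endpoints.

\begin{lemma}\label{exact}
Let $t\ge2\Delta^2$ be an integer, and let $G$ be a graph with maximum degree at most $\Delta$ and at least $t+6\Delta^3$ edges. Then some set of vertices meets exactly $t$ edges of $G$.
\end{lemma}

\begin{proof}
Choose an induced matching greedily. Each chosen edge rules out at most $2\Delta^2$ edges, itself included, so we obtain an induced matching with $3\Delta$ edges. Mark one endpoint of each of them. The degrees of the marked vertices take at most $\Delta$ values, so we can form $\Delta$ disjoint pairs $\{y_i,y_i'\}$ of marked vertices with $d(y_i)=d(y_i')$. Let $x_i$ be the partner of $y_i$ in the matching. The only edges among the $3\Delta$ vertices $x_i,y_i,y_i'$ are the edges $x_iy_i$. Let $W$ consist of these vertices and their neighbours. Then $|W|\le 6\Delta^2$, so $W$ spans at most $3\Delta^3$ edges.

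Start with $S=\{x_1,y_1,\dots,x_\Delta,y_\Delta\}$, which meets at most $2\Delta^2\le t$ edges, and add the vertices outside $W$ to $S$ one at a time. Each addition raises the number of edges met by at most $\Delta$, and after all the additions this number would exceed $t$. We may therefore stop at a set $S$ meeting exactly $t-r$ edges, for some $0\le r<\Delta$.

The number of edges met by $S$ is $\sum_{v\in S}d(v)-e(G[S])$. Replacing $y_i$ by $y_i'$ does not change the sum. It lowers $e(G[S])$ by exactly one, because $x_i$ is the only neighbour of $y_i$ in $S$ and $y_i'$ has no neighbour in $S$. Making this replacement for $i=1,\dots,r$ gives the required set.
\end{proof}

Given an ordering of $V(H)$, the \textit{weight} of a set $Z\subset V(H)$ is the number of edges of $H$ whose later endpoint lies in $Z$.

\begin{lemma}\label{schedule}
There is an ordering of $V(H)$, divided into consecutive blocks $Z_1,\dots,Z_R$, such that
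\begin{enumerate}[label=(\roman*)]
\item every block has weight at most $a$, and $Z_R$ has weight at most $a-s/2$;
\item the last $m$ vertices form an independent set $I$, and $I\subset Z_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=\max\{a-s,\lceil a/2\rceil\}$. As $s\le a-1$, we have $t\le a-s/2$ and $a\le s+t\le 3a/2$.

Take any independent set $I$ of size $m$. It meets at most $20\Delta^3$ edges, and $t-20\Delta^3\ge5\Delta^3$. So Lemma \ref{exact}, applied to $H-I$, extends $I$ to a set $Z_R$ meeting exactly $t$ edges of $H$. The number of edges of $H-Z_R$ is $Ra-s-t$, which lies between $(R-2)a+a/2$ and $(R-1)a$.

For $i=R-1,R-2,\dots,2$, delete from the remaining graph a set $Z_i$ meeting exactly $a$ of its edges. Lemma \ref{exact} applies each time, since at least $a+a/2\ge a+6\Delta^3$ edges remain. The vertices left at the end span at most $a$ edges, and they form $Z_1$. Now list $Z_1,\dots,Z_R$ in this order, with $I$ last.
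\end{proof}

\section{Proof of Theorems \ref{strong} and \ref{weak}}\label{section3}

Fix an ordering as in Lemma \ref{schedule}, and let $D=n^{0.7}$. We describe a single strategy for Red, which serves for Maker as well. For the analysis, we let the play continue until Red owns a copy of $H$, even if Blue gets one first. Red spends any moves that the strategy does not need on arbitrary free edges. If the strategy asks for an edge that she already owns, she does not have to claim it again. We write $d_B(v)$ for the current degree of $v$ in Blue's graph.

To tell the two vertex sets apart, we call the vertices of $H$ \textit{roles}, and reserve the word \textit{vertex} for $K_n$. At each moment some roles are \textit{occupied} by distinct vertices, and the others are \textit{empty}. Red maintains the property that the occupants of any two adjacent roles are joined by a red edge. A vertex that occupies no role is \textit{uncovered}. There are always as many uncovered vertices as empty roles. Initially all roles are empty, and Red owns a copy of $H$ once none of them is.

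\begin{defin}
A vertex $v$ \textit{fits} a role $z$ if no blue edge joins $v$ to the occupant of a neighbour of $z$. A vertex is \textit{finished} if it occupies a role all of whose neighbours are occupied, and it is \textit{heavy} if $d_B(v)\ge D$. A role is \textit{light} if neither it nor any of its neighbours is occupied by a heavy vertex.
\end{defin}

If an uncovered vertex $v$ fits an empty role $z$, then Red can \textit{put} $v$ in $z$ by claiming the at most $\Delta$ edges from $v$ to the occupants of the neighbours of $z$. She can also \textit{vacate} a role, which makes its occupant uncovered and costs no moves. We shall often use the following two bounds.
\begin{itemize}
\item A vertex $v$ fails to fit at most $\Delta\, d_B(v)$ roles.
\item The number of vertices that fail to fit a role $z$ is at most $\sum d_B(u)$, where the sum is over the occupants $u$ of the neighbours of $z$. If $z$ is empty, then all these occupants are unfinished.
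\end{itemize}

\begin{str}\label{strat}
Red plays in two stages. In Stage I, a turn is special if some heavy vertex is unfinished when the turn begins, and it is regular otherwise.
\begin{itemize}
\item \textbf{Special turn.} Red picks an unfinished heavy vertex $v$. If $v$ is uncovered, she chooses a light role that $v$ fits, vacates it if necessary, and puts $v$ in it. She then goes through the empty neighbours $y$ of the role of $v$. For each of them she chooses a vertex $u$ that fits $y$ and is either uncovered or the occupant of a light role, vacates the role of $u$ if there is one, and puts $u$ in $y$.

Every role that is filled or vacated in a special turn, and every neighbour of such a role, is called \textit{disturbed} from then on.

\item \textbf{The $i$th regular turn.} Red goes through the undisturbed roles of $Z_i\setminus I$ in order. In each of them she puts an uncovered vertex that fits it. If there is no such vertex, she leaves the role empty and calls it \textit{blocked}.

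If $i=R$, she then takes a largest matching between the undisturbed roles of $I$ and the uncovered vertices, in which each vertex fits the role it is matched with. She puts the matched vertices in their roles and calls the unmatched undisturbed roles of $I$ blocked. This ends Stage I.
\end{itemize}
Stage II begins at once, in the same turn. Whenever some role is empty and Red has at least $2\Delta$ moves left in her turn, she makes a repair.
\begin{itemize}
\item \textbf{Repair.} Red picks an empty role $y$ and an uncovered vertex $v$. She chooses a role $z$, not adjacent to $y$, such that $v$ fits $z$, and $z$ is occupied by a vertex $u$ that is not heavy and fits $y$. She vacates $z$, puts $u$ in $y$ and puts $v$ in $z$.
\end{itemize}
\end{str}

The rest of this section is devoted to the following statement.

\begin{prop}\label{main}
Red can follow Strategy \ref{strat}. Let $T$ be the round in which she fills the last empty role, and let $X$ be the excess of Blue's graph at the end of round $T-1$. Then
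$$Ta\le e+n^{0.7}\qquad\text{and}\qquad (T-1)a<e+X/2 .$$
\end{prop}

The first inequality gives Theorem \ref{weak}. By the second inequality and Observation \ref{excess}, the $(T-1)a$ edges that Blue owns at the end of round $T-1$ contain no copy of $H$. Since Red moves first in round $T$, Theorem \ref{strong} follows as well.

We begin by checking that the strategy can be carried out. During the first $2R$ rounds Blue claims at most $2Ra\le 2\Delta n$ edges, so at most $4\Delta n/D\le n^{0.4}$ vertices become heavy. We shall see that the whole strategy takes fewer than $2R$ rounds. Note that $R\ge n^{3/4}/2$.

\begin{lemma}\label{stageone}
Red can play Stage I, and the number $h$ of special turns is at most $n^{0.4}$. Whenever Red is moving in Stage I, every unfinished vertex $v$ has $d_B(v)\le 2D$.
\end{lemma}

\begin{proof}
Suppose that Red has followed the strategy up to some moment of Stage I in the first $2R$ rounds. A finished vertex can become unfinished only when its own role or an adjacent role is vacated, and only light roles are vacated in Stage I. Hence a vertex that is both heavy and finished stays finished for the rest of the stage.

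For the same reason, once the vertex $v$ picked in a special turn occupies a role, neither this role nor any of its neighbours is vacated. So $v$ is finished at the end of that turn, and different special turns deal with different heavy vertices. There are thus at most $n^{0.4}$ special turns, and Stage I cannot last beyond round $R+n^{0.4}<2R$.

The first turn is regular. When the most recent regular turn began, all heavy vertices were finished, and they still are. A vertex that is unfinished now therefore had degree less than $D$ in Blue's graph at that time. Blue has since had at most $n^{0.4}+1$ turns, so its degree is now at most $D+a(n^{0.4}+1)\le 2D$.

It remains to check that Red can go on. In a special turn, at most $(\Delta+1)n^{0.4}$ roles are not light. The vertex $v$ fails to fit at most $2\Delta D$ roles, and at most $2\Delta D$ vertices fail to fit any given empty role. Since $(\Delta+1)n^{0.4}+2\Delta D<n$, all the required choices can be made. The turn takes at most $\Delta+\Delta^2\le a$ moves.

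In a regular turn, an undisturbed role is empty when Red reaches it. Its occupied neighbours were all filled in regular turns, and so they precede it in the ordering. The number of moves needed in the $i$th regular turn is therefore at most the weight of $Z_i$, which is at most $a$.
\end{proof}

Let $k$ be the number of roles that are empty at the end of Stage I.

\begin{lemma}\label{fewempty}
We have $k\le n^{0.6}$.
\end{lemma}

\begin{proof}
A special turn fills or vacates at most $2\Delta+1$ roles, so at most $(2\Delta+1)(\Delta+1)h\le6\Delta^2h$ roles are ever disturbed. Let $Y$ be the set of blocked roles outside $I$ that are never disturbed. Then $k\le |Y|+m+6\Delta^2h$.

The roles in $Y$ are empty throughout Stage I. Hence, when a role $y\in Y$ was declared blocked, there were at least $|Y|$ uncovered vertices, and none of them fitted $y$. So the degrees in Blue's graph of the occupants of the neighbours of $y$ add up to at least $|Y|$. As $y$ is never disturbed, these occupants keep their roles until the end of Stage I.

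Now sum over $y\in Y$. Each vertex is counted at most $\Delta$ times, and Blue has at most $2\Delta n$ edges, so $|Y|^2\le 4\Delta^2n$. Therefore
$$k\le 2\Delta\sqrt n+20\Delta^2+6\Delta^2n^{0.4}\le n^{0.6}.\qedhere$$
\end{proof}

\begin{lemma}\label{stagetwo}
Red can play Stage II, and
\begin{equation}\label{duration}
(T-1)a<e+s+ha+4\Delta k\le e+n^{0.69}.
\end{equation}
Moreover, if $h=0$ and $s\ge4\Delta k$, then $T=R$.
\end{lemma}

\begin{proof}
A repair takes at most $2\Delta$ moves and lowers the number of empty roles by one. Stage I ends in round $R+h$, and each later turn has room for $\lfloor a/(2\Delta)\rfloor\ge a/(4\Delta)$ repairs. So as long as repairs are possible, Red is done by round $R+h+\lceil 4\Delta k/a\rceil$, which is less than $2R$. This gives the first inequality in \eqref{duration}. The second follows from $s<a\le n^{1/4}$ and Lemmas \ref{stageone} and \ref{fewempty}.

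By Lemma \ref{schedule}(i), at least $s/2$ moves of the turn are left when Stage I ends. If $s\ge4\Delta k$, these suffice for all $k$ repairs, which proves the last statement.

We now show that a repair is always possible. The only finished vertex that a repair can make unfinished is the vertex $u$ that it moves, and $u$ is not heavy at that time. Blue claims at most $4\Delta k+a\le D$ edges during Stage II. Together with Lemma \ref{stageone}, this shows that every unfinished vertex has degree at most $3D$ in Blue's graph throughout Stage II.

Given $y$ and $v$, at most $k$ roles are empty, at most $\Delta$ are adjacent to $y$, and at most $n^{0.4}$ have a heavy occupant. At most $3\Delta D$ roles have an occupant that does not fit $y$, and $v$ fails to fit at most $3\Delta D$ roles. Fewer than $n$ roles are excluded in total, so a suitable $z$ exists. As $y$ and $z$ are not adjacent, moving $u$ to $y$ does not affect the fact that $v$ fits $z$.
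\end{proof}

The estimate \eqref{duration} is enough if Blue has created a heavy vertex. Otherwise the race may be decided by a single move, and we need to charge every empty role to edges that Blue has wasted. This is the main step of the proof.

\begin{lemma}\label{charging}
If $h=0$, then Blue's graph has excess at least $18\Delta k$ at the end of round $R-1$.
\end{lemma}

\begin{proof}
Since $h=0$, no role is disturbed or vacated in Stage I. This stage ends during Red's turn in round $R$, and the $k$ empty roles are exactly the blocked ones. In this proof, degrees and excesses refer to Blue's graph at the end of round $R-1$.

For a blocked role $y$, let $N_y$ be the set of occupants of its neighbours at the moment when it was declared blocked, and put $\sigma(y)=\sum_{u\in N_y}\exc(u)$. As $|N_y|\le\Delta$, at most $\Delta^2+\sigma(y)$ vertices failed to fit $y$ at that moment.

\begin{claim}\label{cm1}
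If $y\notin I$ is blocked, then $\sigma(y)\ge m-\Delta^2$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cm1}]
When Red reached $y$, all $m$ roles of $I$ were empty. So there were at least $m$ uncovered vertices, and none of them fitted $y$.
\end{proof}

Let $U$ be the set of uncovered vertices just before Red deals with $I$, so that $|U|\ge m$. Let $\Gamma$ be the bipartite graph between $I$ and $U$ in which a role is joined to the vertices that fit it, and let $M$ be the largest matching of $\Gamma$ that Red chooses. Since $|U|\ge|I|$, we can assign distinct unmatched vertices $v_y\in U$ to the blocked roles $y\in I$.

\begin{claim}\label{cm2}
If $y\in I$ is blocked, then $\sigma(y)+\Delta\exc(v_y)\ge m-2\Delta^2$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cm2}]
As $M$ is largest, all neighbours of $y$ and of $v_y$ in $\Gamma$ are matched. Moreover, there is no edge $y'v'\in M$ with $yv'\in\Gamma$ and $y'v_y\in\Gamma$, since these three edges would form an augmenting path. Hence $d_\Gamma(y)+d_\Gamma(v_y)\le|M|\le m$, and so
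$$\big(|U|-d_\Gamma(y)\big)+\big(m-d_\Gamma(v_y)\big)\ge m .$$
The first bracket counts vertices that do not fit $y$, so it is at most $\Delta^2+\sigma(y)$. The second counts roles that $v_y$ does not fit, so it is at most $\Delta\,d_B(v_y)\le\Delta^2+\Delta\exc(v_y)$.
\end{proof}

Add up the inequalities of Claims \ref{cm1} and \ref{cm2} over all $k$ blocked roles. The right-hand sides sum to at least $(m-2\Delta^2)k=18\Delta^2k$. On the left, a vertex that occupies a role at the end of Stage I lies in at most $\Delta$ of the sets $N_y$, and it is none of the vertices $v_y$. A vertex that is uncovered at that time lies in no set $N_y$, and it equals $v_y$ for at most one $y$. The excess of every vertex thus appears with total coefficient at most $\Delta$. Dividing by $\Delta$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Red can follow the strategy by Lemmas \ref{stageone} and \ref{stagetwo}, and \eqref{duration} gives $Ta\le e+n^{0.69}+a\le e+n^{0.7}$. For the second inequality, note that the excess of Blue's graph never decreases. We distinguish three cases.

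If $h\ge1$, then some vertex is heavy by the end of round $T-1$. So $X/2\ge(D-\Delta)/2>n^{0.69}$, and \eqref{duration} gives $(T-1)a<e+X/2$.

If $h=0$ and $s\ge4\Delta k$, then $T=R$ by Lemma \ref{stagetwo}, and so $(T-1)a<e$.

Finally, suppose that $h=0$ and $s<4\Delta k$. As $T\ge R$, Lemma \ref{charging} gives $X\ge18\Delta k$. By \eqref{duration},
$$(T-1)a<e+s+4\Delta k<e+8\Delta k\le e+X/2,$$
which completes the proof.
\end{proof}

\section{Proof of Proposition \ref{cliques}}\label{section4}

After each turn of Maker, Breaker looks at the components of her graph that have exactly $\Delta+1$ vertices and contain an edge claimed in that turn. There are at most $a$ of them. In each one he claims a free edge between two of its vertices, if such an edge exists.

Suppose that at some moment a component of Maker's graph is a copy of $K_{\Delta+1}$, with vertex set $Q$. Consider the turn in which its last edge was claimed. Before that turn, Maker had no edge leaving $Q$, and she lacked at least one and at most $a<\Delta$ of the edges inside $Q$. Since $K_{\Delta+1}$ is $\Delta$-edge-connected, $Q$ was already the vertex set of a component. This component had not changed since the previous turn in which she played inside $Q$. After that earlier turn, Breaker made sure that he owned an edge inside $Q$, which is a contradiction.

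So when Maker completes a $K_{\Delta+1}$-factor, each of its $n/(\Delta+1)$ cliques is joined to another one by an edge of her graph. She then owns at least
$$e(H)+\frac{n}{2(\Delta+1)}=\Big(1+\frac1{\Delta(\Delta+1)}\Big)e(H)$$
edges, where we used $e(H)=\Delta n/2$. This proves Proposition \ref{cliques}.\qed

\medskip

We have not tried to optimise the upper bound $a\le n^{1/4}$ in Theorem \ref{strong}, but some upper bound is needed. If $H$ is $\Delta$-regular and $n-1\le a<e(H)$, then after Red's first turn some vertex has fewer than $\Delta$ red edges, and Blue can claim all the other edges at it. The lower bound on $a$ raises more interesting questions. In Theorem \ref{weak}, the best possible lower bound lies between $\Delta$ and $50\Delta^3$, and we do not know its order. In Theorem \ref{strong}, we know of no reason why a lower bound should be needed at all. It remains open whether Red wins the strong game with $a=1$ for every spanning graph of bounded degree when $n$ is large.

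\end{document}
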